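\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{A maximum principle proof of the SYZ conjecture\\ on the generic region of the Fermat family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Def}[thm]{Definition}
\newtheorem*{Notation}{Notation}

\newcommand{\cf}{\emph{cf.} }
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

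\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Y.~Li's theorem that, near the large complex structure limit, the Calabi-Yau hypersurfaces of the Fermat family carry special Lagrangian $T^n$-fibrations on regions of almost full volume. The metric is estimated directly, by the maximum principle, around the points where monomial sections attain their largest norm. No pluripotential theory, real Monge-Amp\`ere regularity theory or subsequence is needed.
\end{abstract}

\section{Introduction}

Let $X_s$ be polarised Calabi-Yau (CY) manifolds of dimension $n$ which tend to a large complex structure limit as $s\to+\infty$. In its weak metric form, the conjecture of Strominger, Yau and Zaslow (SYZ) \cite{SYZ} predicts two things:
\begin{itemize}
\item For large $s$, an open subset of $X_s$ is fibred by tori which are \emph{special Lagrangian} for the Ricci-flat metric.
\item This subset, the \emph{generic region}, carries a proportion of the volume which tends to one.
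\end{itemize}

For K3 surfaces, Gross and Wilson \cite{GrossWilson} described such degenerating metrics by gluing. In arbitrary dimension the breakthrough was made by Li \cite{LiFermat}, who treated the Fermat family
\begin{equation}\label{Fermat}
X_s=\Big\{Z_0Z_1\cdots Z_{n+1}+e^{-s}\sum_{l=0}^{n+1}Z_l^{n+2}=0\Big\}\subset\mathbb{CP}^{n+1},\qquad s\gg1,
\end{equation}
along a subsequence. He then reduced the general conjecture to a property of the non-archimedean Monge-Amp\`ere (MA) equation \cite{LiNA}. That property was established for families of hypersurfaces, including (\ref{Fermat}), by Hultgren, Jonsson, Mazzon and McCleerey \cite{HJMM} and Pille-Schneider \cite{PS}, with further cases in \cite{LiFano}\cite{AH}\cite{DH}. In 2026 it was proved for all polarised maximal degenerations by Li \cite{LiVal}, using the valuatively independent bases of Blum and Liu \cite{BlumLiu}.

These proofs share an analytic core. A solution of the real MA equation is produced. Pluripotential estimates, uniform in $s$, show that the CY potentials converge to it in $C^0$. The regularity theory of the real MA equation shows that the limit is smooth on a large set. Finally Savin's small perturbation theorem \cite{Savin} upgrades the convergence of potentials to convergence of metrics.

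We show that for the Fermat family all four steps can be omitted. The result is the main theorem of \cite{LiFermat}, for the whole family rather than a subsequence.

\begin{thm}\label{mainthm}
(\cf section \ref{fibrationsection}) Fix a K\"ahler class $\kappa$ on $\mathbb{CP}^{n+1}$, and give the Fermat hypersurface $X_s$ its Calabi-Yau metric in the class $s^{-1}\kappa|_{X_s}$. For all sufficiently large $s$ there is an open set $U_s\subset X_s$ with a smooth special Lagrangian $T^n$-fibration, all of whose fibres have the same phase, such that
\[
\frac{\Vol(U_s)}{\Vol(X_s)}\to1\qquad\text{as }s\to+\infty.
\]
\end{thm}

Apart from Yau's theorem and standard linear elliptic theory, we quote only two classical facts: the interior form of Calabi's third order estimate, and Aleksandrov's theorem on convex functions together with its area inequality.

The idea is to look at the points where a monomial $Z^p$, with real exponents $p$, has the largest norm for the Hermitian metric whose curvature is the CY metric. After a mild modification of the monomials, these \emph{peak points} have the following properties.
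\begin{itemize}
\item (\cf sections \ref{gradientsection}, \ref{regularitysection}) On a Ricci-flat manifold, the gradient of a holomorphic section is bounded by its sup norm, with a dimensional constant. At a peak point the norm of the section equals its sup norm, and the gradient bound turns into a two-sided bound on the metric. This holds on a ball of radius about $\sqrt s$ in logarithmic coordinates, where the torus fibres have size about $1$. So the metric is almost constant near the whole torus through the peak point.
\item (\cf sections \ref{locationsection}, \ref{measuresection}) By the permutation symmetry, the moduli $|Z_l|$ at a peak point are ordered like the exponents $p_l$. An Aleksandrov-Bakelman-Pucci (ABP) argument then bounds from below the volume of the tori through the peak points by the measure of the set of exponents. Up to a small loss, this is the total volume of $X_s$.
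\end{itemize}
The implicit function theorem then moves these tori to special Lagrangians.

Each ingredient has a history. Peak sections go back to Tian \cite{Tian}. The Bochner inequality for sections is the one used by Donaldson and Sun \cite[section 2]{DonaldsonSun} in the noncollapsed setting. They combine it with Moser iteration to get bounds in terms of the $L^2$ norm; a bound in terms of the sup norm needs no Sobolev constant, and so survives collapsing. The resulting lower bound on the metric is a relative of Yau's Schwarz lemma \cite{YauSchwarz}. The use of the permutation symmetry and of a Legendre transform over the simplex of exponents comes from \cite{LiFermat}. The ordering argument is familiar from the optimal transport approach \cite{HJMM}\cite{DH}, see also \cite[Lemma 2.1]{BHJMM}, and logarithms of sup norms of sections underlie the Chebyshev transform \cite{WN}. ABP arguments for the complex MA equation go back to Cheng and Yau, and to B\l ocki \cite{Blocki}, and contact sets are central to \cite{Savin}. The last perturbation step is due to McLean \cite{McLean} and Zhang \cite{Zhang}. What is new, as far as we know, is to obtain the metric estimate from peak sections, and to count the peaks with the sharp constant.

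Section \ref{backgrounds} collects the analytic tools, and section \ref{hypersurfaces} sets up coordinates on $X_s$. The main estimates are in section \ref{estimates}, and the theorem is deduced in section \ref{SYZsection}.

We end with two comments on the scope of the method.
\begin{itemize}
\item The paper \cite{LiFermat} also bounds the diameter and the generic curvature, and identifies the limit with a real MA metric. These further results are not needed for Theorem \ref{mainthm}, and we do not reprove them. The base of our fibration is an open subset of a disjoint union of simplices, and it depends on $s$.
\item The gradient estimate uses no symmetry. To treat other families in this way, one would need a substitute for the ordering argument of Lemma \ref{location}.
\end{itemize}

\section{Analytic backgrounds}\label{backgrounds}

\subsection{Bochner inequality}

For a K\"ahler form $\omega=\I g_{j\bar l}\,dw_j\wedge d\bar w_l$, we write $\Delta=g^{j\bar l}\partial_j\partial_{\bar l}$ and $|\partial h|_\omega^2=g^{j\bar l}h_jh_{\bar l}$. A Hermitian holomorphic line bundle $L$ has curvature $\omega$ if, in local holomorphic frames, the squared norm is $|\cdot|^2e^{-\Phi}$ with $\omega=\ddbar\Phi$.

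\begin{lem}\label{Bochner}
Suppose $\omega$ is Ricci-flat and $L$ has curvature $\omega$. Then every local holomorphic section $\sigma$ of $L$ satisfies
\[
\Delta|\sigma|^2=|\nabla\sigma|^2-n|\sigma|^2,\qquad \Delta|\nabla\sigma|^2\geq-(n+2)|\nabla\sigma|^2 .
\]
\end{lem}

\begin{proof}
In normal coordinates at a point, any smooth section $\tau$ of a Hermitian holomorphic vector bundle satisfies
\[
\Delta|\tau|^2=\sum_l\Big(|\nabla_l\tau|^2+|\nabla_{\bar l}\tau|^2+\langle\nabla_l\nabla_{\bar l}\tau,\tau\rangle+\langle\tau,\nabla_{\bar l}\nabla_l\tau\rangle\Big).
\]
Since $\nabla_j\sigma=\partial_j\sigma-\Phi_j\sigma$, we have $\nabla_{\bar l}\nabla_j\sigma=-g_{j\bar l}\sigma$. Taking $\tau=\sigma$ gives the first formula. For $\tau=\nabla\sigma$, one more derivative gives $\sum_l\nabla_l\nabla_{\bar l}\tau=-\tau$. The commutator $\sum_l[\nabla_l,\nabla_{\bar l}]$ on $\Lambda^{1,0}\otimes L$ is $n$ plus a Ricci term, which vanishes. Hence $\sum_l\nabla_{\bar l}\nabla_l\tau=-(n+1)\tau$, and the second formula follows.
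\end{proof}

\subsection{Calabi's estimate}

We use the following interior form of Calabi's third order estimate and its higher order consequences. It is the stationary case of \cite[Cor. 1.2]{SW}, which is proved by the maximum principle and linear elliptic theory.

\begin{thm}\label{Calabi}
Let $g=(g_{j\bar l})$ be a Ricci-flat K\"ahler metric on the unit ball of $\C^n$, with $\Lambda^{-1}I\leq g\leq\Lambda I$. Then on the ball of radius $1/2$, the derivatives of $g$ of order at most three are bounded in terms of $n$ and $\Lambda$.
\end{thm}

\subsection{Convex functions}

\begin{thm}\label{Aleksandrov}
(Aleksandrov, \cf \cite[section 6.4]{EG}\cite[section 4]{McCann}) Let $f$ be a convex function on an open convex set $P\subset\R^n$. There is a Borel set $E\subset P$ of full measure, at each point of which $f$ has a second order Taylor expansion, and
\[
|\nabla f(E)|\geq\int_E\det D^2f .
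\]
\end{thm}

Here $|\cdot|$ is Lebesgue measure. The inequality holds because $\det D^2f$ is the density of the absolutely continuous part of the measure $S\mapsto|\partial f(S)|$.

\subsection{Special Lagrangian fibrations near the flat model}

Given a K\"ahler form $\omega$ and a holomorphic volume form $\Omega$, a real $n$-dimensional submanifold is \emph{special Lagrangian} if $\omega$ and $\im(e^{\I\vartheta}\Omega)$ restrict to zero on it, for a constant phase $\vartheta$. The condition is unaffected by rescaling $\omega$.

The next lemma is a version of the perturbation argument in \cite[section 4]{Zhang}. We prove it in a form that needs no patching of local fibrations. Let $T^n=(\R/2\pi\Z)^n$, and give $\R^n\times T^n$ the complex coordinates $w=x+\I y$. For $K\subset\R^n$, let $K_r$ be its open $r$-neighbourhood.

\begin{lem}\label{perturbation}
For every $\Lambda\geq1$ there is $\delta=\delta(n,\Lambda)>0$ with the following property. Let $K\subset\R^n$. On $K_3\times T^n$, let $\phi$ be a smooth real function, $g=(\phi_{j\bar l})$, and $\Omega=\theta\,dw_1\wedge\dots\wedge dw_n$, where $\theta$ is holomorphic and $\theta(\bar w)=\overline{\theta(w)}$. Assume
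\[
\Lambda^{-1}I\leq g\leq\Lambda I,\qquad \norm{Dg}_{C^2}+\norm{\theta-1}_{C^3}\leq\delta .
\]
Then an open set $U$ with $K\times T^n\subset U\subset K_3\times T^n$ is a smooth $T^n$-bundle over $K_1$, on whose fibres $\ddbar\phi$ and $\im(\I^{\,-n}\Omega)$ vanish.
\end{lem}

\begin{proof}
Constants in this proof depend on $n$ and $\Lambda$. Let $\mathcal B$ be the space of $C^{2,1/2}$ maps $\xi:T^n\to\R^n$ with mean zero. Let $\mathcal B'$ be the space of pairs of an exact $2$-form and an exact $n$-form on $T^n$, of class $C^{1,1/2}$. For $a\in K_2$ and $\norm\xi<1$, put $\iota(y)=(a+\xi(y),y)$ and
\[
\mathcal F_a(\xi)=\big(\iota^*\ddbar\phi,\ \iota^*\im(\I^{\,-n}\Omega)\big).
\]
The first component is exact. As $\Omega$ is closed, the second has integral $\im\int_{T^n}\theta(a+\I y)\,dy$, which is zero by the symmetry of $\theta$. So $\mathcal F_a(\xi)\in\mathcal B'$, and it depends smoothly on $(a,\xi)$.

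Let $M$ be the average of $g$ over $\{a\}\times T^n$. Averaging kills the $y$-derivatives of $\phi$, so $M$ is real symmetric, and $\Lambda^{-1}I\leq M\leq\Lambda I$. If $(g,\theta)$ is replaced by $(M,1)$, then $\mathcal F_a$ becomes
\[
\xi\mapsto\big(2\,d\eta,\ \im\det(I-\I D\xi)\,dy\big),\qquad \eta=\sum M_{jl}\,\xi_j\,dy_l .
\]
This map vanishes at $0$, with linearisation $\mathcal L\xi=(2\,d\eta,(d^*\eta)\,dy)$, where $d^*$ refers to the flat metric $M$ on $T^n$. By Hodge theory and the Schauder estimates, $\mathcal L:\mathcal B\to\mathcal B'$ is an isomorphism. Since $M$ lies in a compact set, $\norm{\mathcal L^{-1}}\leq C$. The hypotheses give
\[
\norm{\mathcal F_a(0)}+\norm{\partial_a\mathcal F_a(\xi)}\leq C\delta,\qquad \norm{D\mathcal F_a(\xi)-\mathcal L}\leq C(\delta+\norm\xi).
\]
So for small $\delta$, the map $\xi\mapsto\xi-\mathcal L^{-1}\mathcal F_a(\xi)$ is a contraction of a fixed small ball in $\mathcal B$, and $\mathcal F_a$ has a unique zero $\xi_a$ in that ball. By the implicit function theorem $\xi_a$ is smooth in $a\in K_2$, and $\norm{\xi_a}+\norm{\partial_a\xi_a}\leq C\delta$. Translation of the data by $b\in T^n$ is one more smooth parameter, and it replaces $\xi_a$ by $\xi_a(\cdot+b)$. Thus $\xi_a(y)$ is jointly smooth in $(a,y)$.

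The map $(a,y)\mapsto(a+\xi_a(y),y)$ is therefore a local diffeomorphism. It is injective on $K_1\times T^n$. Indeed, if $a+\xi_a(y)=a'+\xi_{a'}(y)$, then $|a-a'|\leq C\delta$, so the segment $[a,a']$ lies in $K_2$, and then $|a-a'|\leq C\delta|a-a'|$ forces $a=a'$. The image $U$ of $K_1\times T^n$ contains each $(x,y)\in K\times T^n$, because $a\mapsto x-\xi_a(y)$ is a contraction of the closed ball $\bar B(x,1/2)$.
\end{proof}

\section{The degenerating Fermat hypersurfaces}\label{hypersurfaces}

\begin{Notation}
Put $N=n+2$, and fix an integer $k>2N+1$. Until the last paragraph of the proof, $C$ and $c$ denote positive constants depending only on $n$ and $k$, and $s$ is large in terms of $n$ and $k$. We write $X=X_s$, which is smooth, and
\[
X^\circ=X\cap\{Z_0\cdots Z_{n+1}\neq0\},\qquad X^+=X^\circ\cap\{|Z_0|\geq|Z_1|\geq\dots\geq|Z_{n+1}|\}.
\]
The group $S_N$ acts on $X$ by permuting the coordinates. On $X^\circ$ we put $z_l=Z_l/Z_0$, and $w_j=\log z_j=x_j+\I y_j$ for $1\leq j\leq n$.
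\end{Notation}

\subsection{Complex structure}

In the torus $(\C^*)^{n+1}$ the hypersurface is cut out by
\[
F=1+\sum_{l=0}^{n+1}\mu_l,\qquad \mu_l=\frac{e^{-s}Z_l^N}{Z_0\cdots Z_{n+1}} .
\]
By adjunction, the relation $\Omega\wedge dF=d\log z_1\wedge\dots\wedge d\log z_{n+1}$ defines a holomorphic volume form $\Omega$ on $X$, which $S_N$ preserves up to sign. Along $X^\circ$ we have $z_l\partial_lF=N\mu_l-\sum_j\mu_j=1+N\mu_l$. Hence
\begin{equation}\label{Omega}
dw_1\wedge\dots\wedge dw_n=(1+N\mu_{n+1})\,\Omega,\qquad
\bigwedge_{j=1}^nd\log\frac{Z_j}{Z_{n+1}}=\pm(1+N\mu_0)\,\Omega,
\end{equation}
where the second formula follows from the first by exchanging $Z_0$ and $Z_{n+1}$. On $X^+$ we have $|\mu_{n+1}|\leq e^{-s}$. So $w$ is a local coordinate system near every point of $X^+$, and there
\begin{equation}\label{theta}
\Omega=\theta\,dw_1\wedge\dots\wedge dw_n,\qquad \theta=(1+N\mu_{n+1})^{-1}=1+O(e^{-s}).
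\end{equation}

Put $d(x)=s+x_1+\dots+x_{n-1}+2x_n$. For $r\in\R$, consider the simplex
\[
A_r=\{x\in\R^n:\ -x_1>r,\ \ x_1-x_2>r,\ \dots,\ x_{n-1}-x_n>r,\ \ d(x)>r\}.
\]
The $n+1$ left hand sides, taken with weights $n+1,n,\dots,1$, add up to $s$. Thus, whenever $A_r$ is nonempty,
\begin{equation}\label{volumeA}
|A_r|=\frac{\big(s-\binom N2r\big)^n}{n!\,(n+1)!}.
\end{equation}

\begin{lem}\label{chart}
(Toric chart) Let $r_0=\log 2N$. The set $W=\{Z\in X^+:x\in A_{r_0}\}$ is open in $X$, and $w$ maps it biholomorphically onto $A_{r_0}\times T^n$. On $W$ we have $\theta(\bar w)=\overline{\theta(w)}$, and
\[
1>|z_1|>\dots>|z_{n+1}|\geq e^{-s}/2 .
\]
In particular the $N!$ translates of $W$ under $S_N$ are disjoint.
\end{lem}

\begin{proof}
Fix $z_1,\dots,z_n$ with $x\in A_{r_0}$, so that $\frac1{2N}>|z_1|>\dots>|z_n|$. The equation for $\zeta=z_{n+1}$ is
\[
z_1\cdots z_n\,\zeta+e^{-s}\big(1+z_1^N+\dots+z_n^N+\zeta^N\big)=0 .
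\]
For $|\zeta|\leq|z_n|$, the bracket has modulus between $1/2$ and $3/2$. On the circle $|\zeta|=|z_n|$, the first term has modulus $e^{d(x)-s}>2Ne^{-s}$. By Rouch\'e's theorem there is exactly one root with $|\zeta|\leq|z_n|$. It is simple and lies in the open disc, so it depends holomorphically on $z_1,\dots,z_n$, and $W$ is its graph. The equation gives $|\zeta|\geq e^{-s}/2$. As the coefficients are real, uniqueness of the root gives the symmetry of $\theta$.
\end{proof}

\subsection{K\"ahlerian polarisation}

Let $\omega$ be the Ricci-flat K\"ahler metric on $X$ in the class $2\pi c_1(\mathcal O(k))$ \cite{Yau}. Every K\"ahler class on $\mathbb{CP}^{n+1}$ is a positive multiple of the hyperplane class, so $\omega$ is a constant multiple of the metric in Theorem \ref{mainthm}. We normalise volumes by $\Vol(S)=\int_S\omega^n$, so that
\begin{equation}\label{totalvolume}
\Vol(X)=(2\pi k)^nN .
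\end{equation}

The form $\omega$ is the curvature of a Hermitian metric $|\cdot|^2e^{-\Phi}$ on $\mathcal O(k)|_X$. Here $\Phi$ is a smooth function on the punctured affine cone over $X$, with
\[
\Phi(\lambda Z)=\Phi(Z)+k\log|\lambda|^2,\qquad \ddbar\Phi=\omega .
\]
By uniqueness $\omega$ is $S_N$-invariant, and after averaging so is $\Phi$. When we use the coordinates $w$, functions on the cone are evaluated at $Z_0=1$.

Ricci-flatness means that $\omega^n=n!\,c_s\I^{\,n^2}\Omega\wedge\overline\Omega$ for a constant $c_s>0$. On $X^+$ this reads
\begin{equation}\label{MA}
\det(\Phi_{j\bar l})=c_s|\theta|^2,\qquad \omega^n=n!\,2^nc_s|\theta|^2\,dx\,dy .
\end{equation}
Since $\Vol(W)\leq\Vol(X)$, formulas (\ref{theta}) and (\ref{volumeA}) give
\begin{equation}\label{cs}
c_s\leq Cs^{-n}.
\end{equation}

\section{Estimates on peak sections}\label{estimates}

\subsection{Weighted monomials}

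Let $m=\lceil s\rceil$. We shall compare $\omega$ with the form $\beta$ on $X^\circ$ defined by
\[
\rho=m\log\sum_{l=0}^{n+1}|Z_l|^{2/m},\qquad \beta=\ddbar\rho .
\]
Up to scale, it is the pullback of the Fubini-Study form by the multivalued map $Z\mapsto[Z_l^{1/m}]$. With $t_l=|Z_l|^{2/m}/\sum_j|Z_j|^{2/m}$, differentiation gives
\begin{equation}\label{beta}
\beta=\frac1m\sum_{j<l}t_jt_l\,\I\,d\log\frac{Z_j}{Z_l}\wedge\overline{d\log\frac{Z_j}{Z_l}}\ \geq0,
\qquad t_l\geq\frac{|z_{n+1}|^{2/m}}N\ \text{ on }X^+.
\end{equation}
On $W$ we have $t_l\geq c$ by Lemma \ref{chart}. Keeping only the terms with $j=0$ and $l\leq n$,
\begin{equation}\label{betalower}
\beta\geq cs^{-1}\omega_E\quad\text{on }W,\qquad \omega_E=\I\sum_{j=1}^n dw_j\wedge d\bar w_j .
\end{equation}

Put $k'=k-2N-1$, and define
\[
G=\Phi-\rho-2\log|Z_0\cdots Z_{n+1}|^2 .
\]
This function is $S_N$-invariant, and $G(\lambda Z)=G(Z)+k'\log|\lambda|^2$. Our exponents range over the open simplex
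\[
P=\Big\{(p_0,\dots,p_{n+1}):\ p_0>p_1>\dots>p_n>p_{n+1}=0,\ \ \sum p_l=k'\Big\}.
\]
We regard $P$ as a subset of $\R^n$ through $(p_1,\dots,p_n)$. It is one of the $(n+1)!$ chambers of a simplex of volume $k'^n/n!$, so
\begin{equation}\label{volumeP}
|P|=\frac{k'^n}{n!\,(n+1)!}.
\end{equation}

For $p\in P$, the expression $G-\sum p_l\log|Z_l|^2$ descends to a function on $X^\circ$, which tends to $+\infty$ at $X\setminus X^\circ$. We define the number $f(p)$ and the function $h_p$ by
\[
h_p=G-\sum_lp_l\log|Z_l|^2+f(p),\qquad \min_{X^\circ}h_p=0 .
\]
Notice that $\ddbar h_p=\omega-\beta$.

\begin{Def}
A \emph{peak point} for $p\in P$ is a point of $X^\circ$ at which $h_p=0$. We denote by $\Gamma\subset\R^n$ the set of $x$-coordinates of the peak points, as $p$ ranges over $P$.
\end{Def}

\subsection{Gradient estimate}\label{gradientsection}

\begin{prop}\label{gradient}
For every $p\in P$, we have on $X^\circ$
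\[
|\partial h_p|_\omega^2+\tr_\omega\beta\leq(n+1)(n+3)\,e^{h_p}.
\]
\end{prop}

\begin{proof}
By the multinomial theorem,
\[
u:=e^{-h_p}=e^{-f(p)}e^{-\Phi}\Big(\sum_l|Z_l|^{2/m}\Big)^m\prod_l|Z_l|^{2(p_l+2)}=\sum_\gamma|\sigma_\gamma|^2 .
\]
The last sum is finite, and $\sigma_\gamma$ is a constant multiple of $Z^\gamma=\prod Z_l^{\gamma_l}$, with real exponents $\gamma_l\geq2$ adding up to $k$. Locally on $X^\circ$, each $\sigma_\gamma$ is a holomorphic section of $\mathcal O(k)$, defined up to a constant of modulus one. So $v=\sum_\gamma|\nabla\sigma_\gamma|^2$ is a well defined smooth function on $X^\circ$. As $\gamma_l\geq2$, and $\omega$ and $\Phi$ are smooth across $X\setminus X^\circ$, both $u$ and $v$ tend to zero there.

Lemma \ref{Bochner} gives $\Delta u=v-nu$ and $\Delta v\geq-(n+2)v$. Thus $Q=v+(n+3)u$ satisfies
\[
\Delta Q\geq v-n(n+3)u .
\]
The maximum of $Q$ is attained in $X^\circ$, at a point where $v\leq n(n+3)u$. Since $u\leq1$, we conclude that $v\leq Q\leq(n+1)(n+3)$ everywhere. Finally $\Delta h_p=n-\tr_\omega\beta$, so
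\[
v=\Delta u+nu=e^{-h_p}\big(|\partial h_p|_\omega^2+\tr_\omega\beta\big).\qedhere
\]
\end{proof}

\subsection{Location of the peak points}\label{locationsection}

\begin{lem}\label{location}
Every peak point lies in $X^+$, and $\Gamma\subset A_{-C}$.
\end{lem}

\begin{proof}
Let $Z$ be a peak point for $p$. Suppose $|Z_j|<|Z_l|$ for some $j<l$. Exchanging these two coordinates leaves $G$ unchanged, and so lowers $h_p$ by $(p_j-p_l)\log|Z_l/Z_j|^2>0$. This is impossible, hence $Z\in X^+$.

It remains to prove $d(x)\geq-C$. At the minimum of $h_p$ we have $\omega\geq\beta$. In (\ref{beta}), keep only the terms with $1\leq j\leq n$ and $l=n+1$. Taking the $n$-th power and using the second formula in (\ref{Omega}), we find
\[
c_s\geq\Big(\frac{|z_{n+1}|^{4/m}}{mN^2}\Big)^n\,|1+N\mu_0|^2 .
\]
Now $|\mu_0|=e^{-s}|z_1\cdots z_{n+1}|^{-1}$, so $|z_{n+1}|^{-1}\leq e^s|\mu_0|$. Together with (\ref{cs}), this gives
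\[
|1+N\mu_0|^2\leq C|\mu_0|^{4n/m}.
\]
For $m\geq4n$ it follows that $|\mu_0|\leq C$. On the other hand $|z_{n+1}|\leq|z_n|$ gives $|\mu_0|\geq e^{-d(x)}$, and we are done.
\end{proof}

\subsection{Legendre transform and the measure of the peaks}\label{measuresection}

In the coordinates $(p_1,\dots,p_n)$, the normalising constant is a Legendre transform,
\[
f(p)=\max_{X^\circ}\,(2p\cdot x-G).
\]
So $f$ is convex, and in particular continuous, on $P$. The set of pairs $(p,Z)$ with $h_p(Z)=0$ is then closed in $P\times X^\circ$, so $\Gamma$ is $\sigma$-compact and measurable.

\begin{prop}\label{ABP}
(ABP estimate) We have $2^nc_s|\Gamma|\geq(1-Ce^{-s})\,|P|$.
\end{prop}

\begin{proof}
Take $E\subset P$ as in Theorem \ref{Aleksandrov}. Let $p\in E$ and $H=D^2f(p)\geq0$, and choose a peak point for $p$. It lies in $X^+$, so we may use the coordinates $w$ near it. The function
\[
(w',p')\mapsto G(w')-2p'\cdot\re w'+f(p')
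\]
is nonnegative, and vanishes at $(w,p)$. The first order condition gives $\nabla f(p)=2x$, whence $\nabla f(E)\subset2\Gamma$. The second order condition is
\[
D^2G(\xi,\xi)-4\,q\cdot\re\xi+H(q,q)\geq0,\qquad\forall\,\xi\in\C^n,\ q\in\R^n,
\]
where $D^2G$ is the real Hessian. If $Hq=0$, taking $\xi=\epsilon q$ with small $\epsilon>0$ shows that $q=0$. So $H$ is invertible, and the choice $q=2H^{-1}\re\xi$ gives
\[
D^2G(\xi,\xi)\geq4H^{-1}(\re\xi,\re\xi).
\]
Add this to the same inequality for $\I\xi$. The left hand sides sum to $4G_{j\bar l}\,\xi_j\bar\xi_l$, so $(G_{j\bar l})\geq H^{-1}$ as Hermitian matrices. Since $\beta\geq0$, also $(\Phi_{j\bar l})\geq H^{-1}$. By (\ref{theta}) and (\ref{MA}),
\[
\det H\geq\frac1{\det(\Phi_{j\bar l})}\geq\frac{1-Ce^{-s}}{c_s}.
\]
We conclude from $2^n|\Gamma|\geq|\nabla f(E)|\geq\int_E\det D^2f$.
\end{proof}

We now discard the peaks near the boundary of the simplex, and put
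\[
K=\Gamma\cap A_{\sqrt s}.
\]
By Lemma \ref{chart} we may view $K\times T^n$ as a subset of $W$.

\begin{cor}\label{volume}
(Volume estimate) We have
\[
\frac{N!\,\Vol(K\times T^n)}{\Vol(X)}\geq\Big(1-\frac{2N+1}k\Big)^n-Cs^{-1/2}.
\]
\end{cor}

\begin{proof}
By Lemma \ref{location} and (\ref{volumeA}), $|\Gamma\setminus K|\leq|A_{-C}|-|A_{\sqrt s}|\leq Cs^{n-1/2}$. So (\ref{cs}) and Prop. \ref{ABP} give $2^nc_s|K|\geq|P|-Cs^{-1/2}$. By (\ref{MA}) and (\ref{volumeP}),
\[
\Vol(K\times T^n)\geq(1-Ce^{-s})\,n!\,(2\pi)^n\,2^nc_s|K|\geq\frac{(2\pi k')^n}{(n+1)!}-Cs^{-1/2}.
\]
Multiply by $N!=N\cdot(n+1)!$ and compare with (\ref{totalvolume}).
\end{proof}

\section{Metric estimates and the SYZ fibration}\label{SYZsection}

\subsection{Regularity in the generic region}\label{regularitysection}

On $W$, let $g=(s\Phi_{j\bar l})$ be the matrix of the rescaled metric $s\omega$ in the coordinates $w$.

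\begin{prop}\label{metric}
For every $a\in K$, we have on $B(a,3)\times T^n\subset W$
\[
C^{-1}I\leq g\leq CI,\qquad |D^\nu g|\leq Cs^{-\nu/2}\quad(\nu=1,2,3).
\]
\end{prop}

\begin{proof}
Choose $p\in P$ and a peak point for $p$ with $x$-coordinate $a$. By Lemma \ref{location} it lies in $X^+$, and hence in $W$. Lift it to a point $w^*$ of the universal cover $A_{r_0}+\I\,\R^n\subset\C^n$. Since $a\in A_{\sqrt s}$, this cover contains a Euclidean ball $B(w^*,c\sqrt s)$.

Consider a point of this ball where $h_p\leq1$. By Prop. \ref{gradient} we have $\tr_\omega\beta\leq C$ there, so (\ref{betalower}) gives $g\geq C^{-1}I$. By (\ref{MA}) and (\ref{cs}) we have $\det g\leq C$, so also $g\leq CI$. The other half of Prop. \ref{gradient} now bounds the Euclidean gradient:
\[
|dh_p|_{\omega_E}\leq Cs^{-1/2}\qquad\text{wherever }h_p\leq1 .
\]
As $h_p(w^*)=0$, along any ray from $w^*$ the function $h_p$ cannot reach the value $1$ within distance $C^{-1}\sqrt s$. After decreasing $c$, we therefore have $h_p\leq1$, and so $C^{-1}I\leq g\leq CI$, on all of $B(w^*,c\sqrt s)$.

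The matrix function $w'\mapsto g(w^*+c\sqrt s\,w')$ is a Ricci-flat K\"ahler metric on the unit ball. Theorem \ref{Calabi} gives the derivative bounds on $B(w^*,c\sqrt s/2)$. For large $s$, the image of this ball in $W$ contains $B(a,3)\times T^n$.
\end{proof}

\subsection{Special Lagrangian fibration in the generic region}\label{fibrationsection}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We apply Lemma \ref{perturbation} to the set $K$, the potential $\phi=s\Phi$ and the form $\Omega$. The hypotheses on $g$ hold for large $s$ by Prop. \ref{metric}. The symmetry of $\theta$ is part of Lemma \ref{chart}. By (\ref{theta}) and the Cauchy estimates, $\theta-1$ is $O(e^{-s})$ in $C^3(K_3\times T^n)$. We obtain an open set $U$, with $K\times T^n\subset U\subset W$, fibred by tori on which $\omega$ and $\im(\I^{\,-n}\Omega)$ vanish.

The $N!$ translates of $U$ under $S_N$ are disjoint, and $S_N$ preserves $\omega$ and preserves $\Omega$ up to sign. So their union $U_{s,k}$ has a special Lagrangian $T^n$-fibration with a single phase. By Cor. \ref{volume} there is $s_k$ such that
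\[
\frac{\Vol(U_{s,k})}{\Vol(X_s)}\geq\Big(1-\frac{2N+1}k\Big)^n-\frac1k,\qquad\forall s\geq s_k .
\]

Finally we let $k$ vary. Changing $k$, or passing to the class $s^{-1}\kappa$, only multiplies the CY metric by a constant. This affects neither the special Lagrangian condition nor volume ratios. We may assume that $s_k$ increases strictly to infinity, and we set $U_s=U_{s,k}$ for $s_k\leq s<s_{k+1}$. Then $\Vol(U_s)/\Vol(X_s)\to1$ as $s\to+\infty$.
\end{proof}

\end{document}
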